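\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\div}{\operatorname{div}}
\newcommand{\fB}{\widehat{\dot B}{}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\sM}{\mathsf M}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Rotating Navier--Stokes--Korteweg system]{Large global solutions to the $3$D rotating compressible Navier--Stokes--Korteweg system in the sharp $\widehat{L^p}$ range}
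\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global strong solutions to the $3$D rotating compressible Navier--Stokes--Korteweg system for large data in the critical Fourier--Besov spaces, for every $2\le p\le\infty$. If $p\le9$, no auxiliary low-frequency condition is needed, and the rotation speed $\Omega$ and the Mach number $\e$ may satisfy $1\ll|\Omega|\ls\e^{-2}$. If $p>9$, we find the optimal low-frequency condition; it concerns the density only. The threshold $p=9$ is sharp, and so is our upper bound on $|\Omega|$ when $p\ge9$. For a smooth localized initial density, no relation between $\Omega$ and $\e$ is required. The proof rests on a normal form for the slowly damped density mode and on the global regularity of a Zakharov--Kuznetsov--Burgers equation for the vertical sound waves.
\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem for a rotating viscous capillary fluid in $\R^3$:
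\begin{equation}\label{eq:0}
\begin{cases}
\partial_t\rho+\div(\rho u)=0,\\
\partial_t(\rho u)+\div(\rho u\otimes u)+\Omega e_3\times(\rho u)+\e^{-2}\nabla P(\rho)=\mathcal Lu+\kappa\rho\nabla\Delta\rho .
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\Omega\ne0$ the rotation speed, $\e>0$ the Mach number and $\kappa>0$ the capillary coefficient. The viscous operator is $\mathcal L=\mu\Delta+(\mu+\lambda)\nabla\div$ with $\mu>0$. The pressure $P$ is smooth, and real analytic at the reference density $1$. As in \cite{FZ}, we normalize $P'(1)=2\mu+\lambda=1$. With $m=\rho u$ and $\rho-1=\sigma=\e a$, the system becomes
\begin{equation}\label{eq:1}
\begin{cases}
\partial_ta+\e^{-1}\div m=0,\\
\partial_tm-\mathcal Lm+\Omega e_3\times m+\e^{-1}\nabla a-\kappa\e\nabla\Delta a=N,\\
(a,m)|_{t=0}=(a_0,m_0),
\end{cases}
\end{equation}
where
\begin{gather*}
N=-\div\frac{m\otimes m}{1+\sigma}-\mathcal L\frac{\sigma m}{1+\sigma}-\nabla Q+\kappa\sigma\nabla\Delta\sigma,\\
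Q=\e^{-2}\big(P(1+\sigma)-P(1)-\sigma\big).
\end{gather*}

Let us recall the related results. For $\Omega=0$, Danchin and Desjardins \cite{DD} obtained small global solutions in critical Besov spaces. The momentum formulation was exploited in \cite{CK}. Kobayashi and Nakasato \cite{KN} treated small data in the Fourier--Besov spaces
\[
a_0\in\fB^{\frac3p-1}_{p,1}\cap\fB^{\frac3p}_{p,1},\qquad m_0\in\fB^{\frac3p-1}_{p,1},\qquad 1\le p\le\infty,
\]
and Fujii and Li \cite{FL} treated large planar flows at low Mach number. For incompressible fluids, fast rotation gives large global solutions by dispersion \cite{CDGG,IT}. The dispersion of the inviscid compressible rotating system was studied in \cite{NS,Mu,FW1}.

For \eqref{eq:0} with $\kappa=0$, Fujii and Watanabe \cite{FW2} found that rotation weakens the low-frequency dissipation to fourth order. They proved global existence for large critical data which also lie in $\dot B^{-3/2}_{2,\infty}$, when $1\ll|\Omega|\ll1/\e$. The low Mach number limit of these solutions is established in \cite{LLLY}. The work closest to ours is that of Fujii and Zhang \cite{FZ}. They solved \eqref{eq:1} globally for large critical data under three restrictions:
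\begin{equation}\label{FZ}
2\le p<3,\qquad (a_0,m_0)\in\fB^{\frac3p-3}_{p,1},\qquad \Omega_0\le|\Omega|\le c_0/\e,
\end{equation}
where $c_0$ is small and depends on the data.

Our aim is to find out how much of \eqref{FZ} is really needed. Put
\[
\mathcal Y^s_p=\big(\fB^s_{p,1}\cap\fB^{\frac3p}_{p,1}\big)\times\fB^{\frac3p-1}_{p,1},\qquad
(s_p,\beta_p)=\begin{cases}\big(\frac3p-1,\ 2\big),&2\le p\le9,\\[1mm] \big(\frac{12}p-2,\ \frac{p-3}{p-6}\big),&9<p\le\infty,\end{cases}
\]
with $\beta_\infty=1$. A \emph{strong solution} on an interval $I$ is a distributional solution with $\rho>0$ and $(a,\e\nabla a,m)\in C(I;\fB^{-1}_{\infty,1})\cap L^1_{\rm loc}(I;\fB^1_{\infty,1})$. Below, $c_*=c_*(\mu,\kappa,P)\le1/2$ is the constant of Lemma \ref{lem:uniq}.

\begin{thm}\label{thm:1}
Let $2\le p\le\infty$ and $L\ge1$, and let $\mathcal K$ be a compact subset of $\mathcal Y^{s_p}_p$. There exist $\Omega_0,C>0$ such that, if
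\begin{equation}\label{range}
\Omega_0\le|\Omega|\le L\e^{-\beta_p},
\end{equation}
then \eqref{eq:1} has a unique global strong solution for every $(a_0,m_0)\in\mathcal K$. It satisfies
\[
(a,\e\nabla a,m)\in\widetilde C\big([0,\infty);\fB^{\frac3p-1}_{p,1}\big)\cap L^1_{\rm loc}\big([0,\infty);\fB^{\frac3p+1}_{p,1}\big),
\]
as well as $\sup_t\|\rho-1\|_{\widehat{L^\infty}}\le c_*$ and
\begin{equation}\label{bound}
\|(a,\e\nabla a,m)\|_{\widetilde{L^\infty}(0,\infty;\fB^{3/p-1}_{p,1})}+\|m\|_{\widetilde{L^2}(0,\infty;\fB^{3/p}_{p,1})}\le C .
\end{equation}
\end{thm}

The upper bound on $|\Omega|$ is caused by the initial density alone, and it disappears when that density is smooth and localized.

\begin{thm}\label{thm:2}
Let $\jp\xi^9\widehat{a_0}\in L^\infty$ and $m_0\in\fB^{-1}_{\infty,1}$. There exist $\Omega_0,\e_0,C>0$ such that the conclusions of Theorem \ref{thm:1}, with $p=\infty$, hold for this datum whenever $|\Omega|\ge\Omega_0$ and $0<\e\le\e_0$.
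\end{thm}

The last theorem shows that Theorem \ref{thm:1} is sharp. Recall that $\fB^{3/p-1}_{p,1}\hookrightarrow\fB^{-1}_{\infty,1}$.

\begin{thm}\label{thm:3}
Assume $P''(1)\ne0$.
\begin{enumerate}
\item Let $9<p\le\infty$ and $s_p<s\le\frac3p-1$, and fix any $\e>0$ and $\Omega\ne0$. There are Schwartz data $(a_{0,n},0)\to0$ in $\mathcal Y^s_p$ and strong solutions on intervals $[0,T_n]$ such that $\|m_n(T_n)\|_{\fB^{-1}_{\infty,1}}\to\infty$. Moreover, the data which have a global strong solution with
\[
\sup_t\|m\|_{\fB^{-1}_{\infty,1}}<\infty,\qquad\sup_t\|\rho-1\|_{\widehat{L^\infty}}\le c_*
\]
form a meagre subset of $\mathcal Y^s_p$.
\item Let $6<p\le\infty$, $\e_n\to0$ and $|\Omega_n|\e_n^{\frac{p-3}{p-6}}\to\infty$. There are Schwartz data $(a_{0,n},0)$, tending to $0$ in every $\mathcal Y^s_p$, whose strong solutions with parameters $(\e_n,\Omega_n)$ satisfy $\|m_n(T_n)\|_{\fB^{-1}_{\infty,1}}\to\infty$ for some $T_n$.
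\end{enumerate}
\end{thm}

\begin{rem}
We add some comments on these statements.
\begin{itemize}
\item For $p\le9$, the data space is the one used without rotation in \cite{KN}. By Theorem \ref{thm:3} (1), this is impossible for $p>9$. Indeed, for $s>s_p$ a generic datum in $\mathcal Y^s_p$ has no solution as in Theorem \ref{thm:1} for any rational pair $(\e,\Omega)$.
\item Theorem \ref{thm:3} (2) shows that $\beta_p$ is optimal for \eqref{bound} when $p\ge9$. We do not know the optimal range of $\Omega$ for $p<9$. Theorem \ref{thm:3} concerns the growth of norms and does not assert blow-up.
\item Theorem \ref{thm:2} covers all Schwartz data. It also covers every critical momentum when $\rho_0\equiv1$.
\item Under \eqref{FZ}, our solution is that of \cite{FZ} by uniqueness. Our $\Omega_0$ comes from a compactness argument and is not explicit.
\end{itemize}
\end{rem}

The proof has three ingredients. First, we show that the weak dissipation found in \cite{FW2,FZ} affects only one eigenvalue, and only in a thin neighbourhood of $\{\xi_3=0\}$. Second, the dangerous nonlinear terms are gradients, and we integrate them by parts in time, in the spirit of normal forms \cite{Sh}. A Besov norm in the time variable makes this uniform in $\Omega$. Third, for $|\Omega|\gtrsim\e^{-3/2}$ the solution no longer disperses. Filtering the oscillations as in \cite{Sc} leads to a viscous equation of Zakharov--Kuznetsov type \cite{ZK}, which we solve globally. We then perturb a large approximate solution, following the scheme of \cite{CG}. The norm inflation comes from a high-to-low frequency transfer, as in \cite{BP}. Here a slow density packet of frequency $M$ lives for a time of order $M^{-4}$, and its pressure drives a vertical flow of frequency $M^4$.

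Section \ref{sec:pre} introduces the function spaces, and Section \ref{sec:lin} treats the linearized system. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:pf}, and Theorem \ref{thm:3} in Section \ref{sec:sharp}. The limit equation is solved in Appendix \ref{sec:A}.

Unless stated otherwise, constants may depend on $p,\mu,\kappa,P,L$ but not on $\e,\Omega$. We write $\xi_h=(\xi_1,\xi_2)$, $\jp\xi=(1+|\xi|^2)^{1/2}$, $\delta=|\Omega|\e$ and $q=P''(1)/2$. In a convolution with output frequency $\xi$, the two inputs are $\eta$ and $\eta'=\xi-\eta$.

\section{Preliminaries}\label{sec:pre}
Fix $2\le p\le\infty$. For $F\ge0$ on $\R^3$, set
\[
[F]_s=\sum_{j\in\mathbb Z}2^{j(\frac3p+s)}\|F\|_{L^{p'}(2^j\le|\xi|<2^{j+1})}.
\]
The space $X^s=\fB^{3/p+s}_{p,1}$ has the norm $[|\widehat f|]_s$. For $p=\infty$, we have $\|f\|_{X^0}=\|f\|_{\widehat{L^\infty}}=\|\widehat f\|_{L^1}$, and $X^{-1}$ is the space of Lei and Lin \cite{LL}. If $Y$ is a Banach space of functions of $t\ge0$, we define $X^s(Y)$ by the norm
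\[
\|f\|_{X^s(Y)}=\big[\|\widehat f(\cdot,\xi)\|_Y\big]_s .
\]
Thus the time norm is taken first. In the Chemin--Lerner space $\widetilde{L^r}X^s$ it is taken after the $L^{p'}$ norm and before the sum over $j$, and $\widetilde C=C\cap\widetilde{L^\infty}$. Let $C_0$ be the space of continuous functions on $[0,\infty)$ vanishing at infinity. Since $p'\le2$, we have $X^s(L^2)\subset\widetilde{L^2}X^s$ and $X^s(C_0)\subset\widetilde CX^s$. Dominated convergence and density of test functions are available because $p'<\infty$.

\begin{lemm}\label{lem:prod}
We have $\|F\|_{L^1}\ls[F]_0$, $[F*G]_0\ls[F]_0[G]_0$ and
\begin{equation}\label{hh}
\|F*G\|_{L^{p'}(|\xi|\le K)}\ls K^{3/p}\|F\|_{L^{p'}}\|G\|_{L^{p'}}.
\end{equation}
\end{lemm}
\begin{proof}
The first bound is H\"older's inequality. The second is immediate for $p=\infty$. For $p<\infty$ and dyadic pieces $F_j,G_k$ with $k\le j$, the function $F_j*G_k$ is supported in $|\xi|\le2^{j+2}$. Hence $[F_j*G_k]_0\ls2^{3j/p}\|F_j\|_{L^{p'}}\|G_k\|_{L^1}$, and we sum. Finally, \eqref{hh} follows from $L^{p'}*L^{p'}\subset L^{(p/2)'}$ and H\"older's inequality.
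\end{proof}

Consequently every product estimate $Y_1\cdot Y_2\subset Y$ in time gives $X^0(Y_1)\cdot X^0(Y_2)\subset X^0(Y)$. We use this without comment.

Let $W=\{f\in C_0:f'\in L^1\}$ with $\|f\|_W=\|f'\|_{L^1}$. It is an algebra, and $\|f\|_{L^\infty}\le\|f\|_W$. Let $B=(L^1,W)_{1/2,1}$ be the real interpolation space. For $\theta>0$, put $\mathcal J_\theta f(t)=\theta\int_0^te^{-\theta(t-s)}f(s)\,ds$.

\begin{lemm}\label{lem:B}
The following statements hold.
\begin{enumerate}
\item $\|f\|_B\ls\|f\|_{L^1}^{1/2}\|f\|_W^{1/2}$ and $\|f\|_{L^2}+\|t^{-1/2}f\|_{L^1}\ls\|f\|_B$. In particular, $\|e^{-\theta t}\|_B\ls\theta^{-1/2}$.
\item $\|fg\|_B\ls\|f\|_{L^\infty}^{1/2}\|f\|_W^{1/2}\|g\|_B$.
\item Convolution on $[0,\infty)$ with $k\in L^1$ is bounded on $C_0$, $L^1$, $W$ and $B$, with norm $\ls\|k\|_{L^1}$.
\item $\theta\|f-\mathcal J_\theta f\|_{L^1}=\|\mathcal J_\theta f\|_W\ls\theta^{1/2}\|f\|_B$.
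\end{enumerate}
\end{lemm}
\begin{proof}
The space $B$ satisfies the first inequality in (1), and it embeds into every Banach function space whose norm satisfies that inequality \cite[Section 3.5]{BL}. This gives (1). For (2) and (3), interpolate the bounds on $L^1$ and $W$, using $(k*f)'=kf(0)+k*f'$. For $f\in W$ we have
\begin{equation}\label{J}
f-\mathcal J_\theta f=e^{-\theta t}f(0)+\int_0^te^{-\theta(t-s)}f'(s)\,ds .
\end{equation}
Hence $\|f-\mathcal J_\theta f\|_{L^1}\le2\min\{\|f\|_{L^1},\theta^{-1}\|f\|_W\}$. Interpolation and $(\mathcal J_\theta f)'=\theta(f-\mathcal J_\theta f)$ give (4).
\end{proof}

We shall use the ``fast'' and ``slow'' spaces, and their sum:
\[
\bF=X^{-1}(C_0)\cap X^1(L^1),\qquad\bS=X^{-1}(W)\cap X^0(B),\qquad\bH=\bF+\bS .
\]
By Lemma \ref{lem:B}, $\bH\subset X^{-1}(C_0)\cap X^0(L^2)$ and $X^{-1}(W)\cap X^1(L^1)\subset\bS$.

\section{Linear analysis}\label{sec:lin}
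Put $\Lambda(\xi)=(\e^{-2}+\kappa|\xi|^2)^{1/2}$, $\zeta=\Lambda\xi$, $b=\Lambda(D)\sigma$ and $U=(b,m)$. Then $|\widehat b|\sim|\widehat a|+|\xi||\widehat\sigma|$, and \eqref{eq:1} reads $\partial_t\widehat U+A\widehat U=(0,\widehat N)$, where
\begin{gather*}
A=\begin{pmatrix}0&i\zeta^\top\\ i\zeta&\Omega J+\sM\end{pmatrix},\\
Jv=e_3\times v,\qquad\sM=\mu|\xi|^2I+(\mu+\lambda)\xi\xi^\top .
\end{gather*}
Note that $\sM\ge\underline\mu|\xi|^2$ with $\underline\mu=\min\{\mu,1\}$, that $|\zeta|\ge\sqrt\kappa|\xi|^2$, and that $|e^{-tA}|\le1$. We write $S(t)=e^{-tA(D)}$ and $\D f=\int_0^tS(t-s)(0,f(s))\,ds$.

For a small constant $c_2=c_2(\mu,\kappa)\le1/2$, define
\begin{gather*}
\Sigma=\big\{\xi:\ |\zeta|<c_2|\Omega|,\ |\zeta_3|<c_2|\xi|^2\big\},\\
\gamma=\frac{|\zeta|}{|\Omega|}+\frac{|\zeta_3|}{|\xi|^2}\ \text{ on }\Sigma,\qquad\gamma=1\ \text{ off }\Sigma .
\end{gather*}
On $\Sigma$ we have
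\begin{equation}\label{Sigma}
|\xi|\le\delta,\qquad|\xi|^2\ls|\Omega|,\qquad|\xi_3|\le\e|\xi|^2,\qquad|\xi|/\delta\le\gamma\le1 .
\end{equation}

\begin{lemm}\label{lem:spec}
We have $e^{-tA}=e^{-\theta t}\Pi+\mathsf R(t)$ with $|\mathsf R(t)|\le Ce^{-c|\xi|^2t}$, and $\Pi=0$ off $\Sigma$. On $\Sigma$, the number $\theta\sim\gamma^2|\xi|^2$ is a real eigenvalue of $A$ with projection $\Pi$, and
\[
\tfrac12\le\Pi_{bb}\le2,\qquad|\Pi_{bm}|+|\Pi_{mb}|\ls\gamma,\qquad|\Pi_{mm}|\ls\gamma^2 .
\]
\end{lemm}
\begin{proof}
Fix $\xi$, and put $d=|\xi|^2$ and $k=J\zeta/\Omega$. With $\phi=ib$, the system has real coefficients:
\[
\phi'=\zeta\cdot m,\qquad m'=-(\Omega J+\sM)m-\zeta\phi .
\]
Moreover $(|U|^2)'\le-2\underline\mu d|m|^2$.

Let $\xi\notin\Sigma$. It suffices to consider real $(\phi,m)$. If $|\zeta|\ge c_2|\Omega|$, put $E=d|\zeta|^{-2}\phi\,\zeta\cdot m$. Otherwise $|k|\le1$ and $|\zeta_3|\ge c_2d$. In that case $\psi=\phi+k\cdot m$ satisfies $\psi'=\zeta_3m_3-k\cdot\sM m$, and we put $E=d\zeta_3^{-1}\psi m_3$. In both cases
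\[
|E|\ls|U|^2,\qquad E'\le-d\phi^2+Cd|m||U| .
\]
So $|U|^2+cE$, with $c$ small, is comparable to $|U|^2$ and decays at a rate $\gtrsim d$.

Let $\xi\in\Sigma$. For $0\le\theta\le\underline\mu d/2$, put $v^\pm=(\pm\Omega J+\sM-\theta)^{-1}\zeta\in\R^3$. The inverse has norm $\ls1/d$. Since $\zeta=\zeta_3e_3-\Omega Jk$,
\[
v^\pm=\mp k+(\pm\Omega J+\sM-\theta)^{-1}\big(\zeta_3e_3\pm(\sM-\theta)k\big),
\]
and so $|v^\pm|\ls\gamma$. The equation defining $v^\pm$ gives $|\zeta|\ls|\Omega||v^\pm|$, and its third component gives $|\zeta_3|\ls d|v^\pm|$. Thus $|v^\pm|\sim\gamma$ and
\[
\zeta\cdot v^-=\zeta\cdot v^+=(\sM-\theta)v^+\cdot v^+\sim\gamma^2d,
\]
with constants independent of $c_2$. If $c_2$ is small, the equation $\theta=\zeta\cdot v^+$ therefore has a root in $(0,\underline\mu d/2)$; we take the smallest one. Then $(1,-iv^+)$ is an eigenvector of $A$, and $(1,-iv^-)$ is an eigenvector of $A^\top$. The projection
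\[
\Pi=\frac{(1,-iv^+)(1,-iv^-)^\top}{1-v^+\cdot v^-}
\]
has the stated bounds. On the invariant subspace $\ker\Pi$ we have $|b|\le|m|$, so the energy inequality gives the decay $e^{-cdt}$.
\end{proof}

We define the solution space and the space of admissible potentials by
\[
\bE=\{(b,m)\in\bH\times\bF:\ \partial_tb+\Lambda(D)\div m=0\},\qquad\bG=X^0(L^1)+\Lambda(D)\bS .
\]
Since $\partial_t\sigma=-\div m$, we have $\|\sigma\|_{X^0(W)}\ls\|U\|_\bE$. Since $\Lambda\ge1/\e$, we have $\|g\|_\bG\le\|\e g\|_\bS$.

\begin{lemm}\label{lem:lin}
With $\gamma=\gamma(D)$, we have
\begin{gather}
\|S(t)(b_0,m_0)\|_\bE\ls\|(\gamma^{-1}b_0,m_0)\|_{X^{-1}},\label{l1}\\
\Big\|\int_0^tS(t-s)(f_0,f)\,ds\Big\|_{\bH\times\bF}\ls\|(\gamma^{-1}f_0,f)\|_{X^{-1}(L^1)},\label{l2}\\
\|\D\nabla g\|_\bE\ls\|g\|_\bG,\qquad\|g\|_\bG\ls\|g\|_{X^{-1}(B)}.\label{l3}
\end{gather}
\end{lemm}
\begin{proof}
The part $\mathsf R(t)$ maps $X^{-1}$ into $\bF$. For the slow part, we use
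\[
\|\gamma e^{-\theta t}\|_W+|\xi|\|\gamma e^{-\theta t}\|_B\ls1,\qquad|\xi|^2\|\gamma^2e^{-\theta t}\|_{L^1}\ls1 .
\]
This gives \eqref{l1}, and Lemma \ref{lem:B} (3) gives \eqref{l2}.

For the first bound in \eqref{l3}, we may assume $g=\Lambda(D)h$ with $h\in\bS$. Then $(0,i\xi\widehat g)=A(\widehat h,0)$, and integration by parts gives
\begin{equation}\label{nf}
\widehat{\D\nabla g}=(\widehat h,0)-e^{-tA}(\widehat h(0),0)-\int_0^te^{-(t-s)A}(\partial_s\widehat h,0)\,ds .
\end{equation}
The first term lies in $\bS\times\{0\}$, and the contribution of $\mathsf R$ lies in $\bF$. By \eqref{J}, what remains is $-\Pi(\widehat h-\mathcal J_\theta\widehat h,0)$. Its first component lies in $\bS$ by Lemma \ref{lem:B} (3). Its second component lies in $\bF$, because
\[
\gamma|\xi|^2\|\widehat h-\mathcal J_\theta\widehat h\|_{L^1}\ls|\xi|\|\widehat h\|_B .
\]

For the second bound, write $\widehat g=(\widehat g-\mathcal J_{|\xi|^2}\widehat g)+\mathcal J_{|\xi|^2}\widehat g$. By Lemma \ref{lem:B} and $\Lambda\gtrsim|\xi|$, the two terms lie in $X^0(L^1)$ and $\Lambda(D)\bS$ respectively.
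\end{proof}

We turn to the oscillations. Let $\e_n\to0$ and $\Omega_n\to+\infty$, and set $\alpha_n=(2\e_n^3\Omega_n^2)^{-1}$. We often drop the index $n$. We have
\[
A=iH+\operatorname{diag}(0,\sM)+O(\e|\xi|^3),
\]
where $iH$ is the skew-Hermitian part of $A$ with $\zeta$ replaced by $\xi/\e$. The characteristic polynomial of $H$ is $\tau^4-(\Omega^2+|\xi|^2/\e^2)\tau^2+\Omega^2\xi_3^2/\e^2$. Its roots are $\pm\tau_+$ and $\pm\tau_-$, where
\[
\tau_\pm=\frac{r_+\pm r_-}{2\e},\qquad r_\pm=|\xi\pm\delta e_3| .
\]

\begin{lemm}\label{lem:disp}
If $\alpha_n\to\infty$, $U_0\in X^{-1}$ and $V_n=S(t)1_{\Sigma^c}(D)U_0$, then $\|V_n\otimes V_n\|_{X^0(L^1)}\to0$.
\end{lemm}
\begin{proof}
Since $\|V_n\|_{X^0(L^2)}\ls\|U_0\|_{X^{-1}}$, we may assume that $\widehat{U_0}$ is bounded and has compact support in $\{\xi_h\ne0,\ \xi_3\ne0\}$. Let $\chi$ be a smooth axisymmetric cutoff with compact support in this set, equal to $1$ on $\operatorname{supp}\widehat{U_0}$. Constants may depend on $U_0$ and $\chi$.

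We argue as in \cite{CDGG}. We have $\partial_2\tau_\pm=\xi_2g_\pm$ with
\[
g_+=\frac{r_++r_-}{2\e r_+r_-},\qquad g_-=-\frac{2\Omega\xi_3}{r_+r_-(r_++r_-)} .
\]
On $\operatorname{supp}\chi$ we have $|\partial_2g_\pm|\ls|g_\pm|$ and $|g_\pm|\gtrsim\omega_n:=\Omega(1+\delta)^{-3}$. Note that $\omega_n\gtrsim\min\{\Omega_n,\alpha_n\}\to\infty$. In the kernel $\int e^{i(x\cdot\xi-t\tau_\pm)}\chi^2d\xi$ we may assume $x_2=0$, by symmetry. The region $|\xi_2|\le h$ contributes $O(h)$. One integration by parts in $\xi_2$ bounds the rest by $C(\omega_n|t|h)^{-1}$. So the kernel is $O((\omega_n|t|)^{-1/2})$, and the $TT^*$ argument gives
\[
\|\chi(D)e^{-itH}f\|_{L^4_tL^\infty_x}\ls\omega_n^{-1/4}\|f\|_{L^2}.
\]
By Lemma \ref{lem:spec}, both $V_n$ and $(\partial_t+iH)V_n$ are $O(e^{-ct})$ in $L^2$. Duhamel's formula yields $\|V_n\|_{L^4_tL^\infty_x}\to0$, and hence $\|V_n\otimes V_n\|_{L^1_tL^2_x}\to0$. This norm controls the $X^0(L^1)$ norm, since the frequencies are bounded and $p'\le2$.
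\end{proof}

Let $P_{\pm1}$ be the orthogonal projection of $\mathbb C^4$ onto $(1,\pm e_3)$. Let $P_{\pm2}$ be the one onto $(0,v)$, where $v$ is horizontal and $-iJv=\pm v$. Put
\begin{align*}
\varphi_{\pm1}&=\pm\xi_3/\e,&\ell_{\pm1}&=\tfrac12(\mu|\xi_h|^2+\xi_3^2)\mp i\alpha\xi_3|\xi_h|^2,\\
\varphi_{\pm2}&=\pm\Omega\Big(1+\frac{|\xi_h|^2}{2\delta^2}\Big),&\ell_{\pm2}&=\tfrac{1+\mu}2|\xi_h|^2+\mu\xi_3^2 .
\end{align*}

\begin{lemm}\label{lem:av}
If $\alpha_n\to\alpha<\infty$, then $\delta_n\to\infty$. For each $\xi$ with $\xi_3\ne0$, we have
\[
e^{-tA}=\sum_{k=\pm1,\pm2}e^{-it\varphi_k}e^{-t\ell_k}P_k+o(1)\quad\text{locally uniformly in }t .
\]
\end{lemm}
\begin{proof}
The first claim follows from $\alpha_n=(2\e\delta^2)^{-1}$. We have $r_++r_-=2\delta+|\xi_h|^2/\delta+O(\delta^{-3})$ and $r_+^2-r_-^2=4\delta\xi_3$. Hence
\[
\tau_+=\varphi_2+o(1),\qquad\tau_-=\varphi_1-\alpha\xi_3|\xi_h|^2+o(1).
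\]
Since $H/\Omega\to\operatorname{diag}(0,-iJ)$, the eigenprojections for $\pm\tau_+$ tend to $P_{\pm2}$. The other two unit eigenvectors therefore have horizontal part $o(1)$. They satisfy $\xi_3b/\e=\pm\tau_-m_3$, so their projections tend to $P_{\pm1}$.

Now $G=e^{itH}e^{-tA}$ solves $G'=-(e^{itH}\operatorname{diag}(0,\sM)e^{-itH}+o(1))G$. All gaps between eigenvalues of $H$ tend to infinity. So the coefficient converges weakly-$*$ in $L^\infty_t$ to
\[
\sum_kP_k\operatorname{diag}(0,\sM)P_k=\sum_k(\operatorname{Re}\ell_k)P_k .
\]
By the Arzel\`a--Ascoli theorem, $G$ converges locally uniformly to the solution of the averaged equation.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:pf}
The proof has three steps. We first solve the system near an approximate solution. We then show that the slow part of the initial density is harmless. Finally, we construct the approximate solution.

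\medskip\noindent\textbf{First step: Uniqueness and stability}\par
We use the identity
\[
\sigma\nabla\Delta\sigma=\nabla\div(\sigma\nabla\sigma)-\tfrac12\nabla|\nabla\sigma|^2-\div(\nabla\sigma\otimes\nabla\sigma).
\]
It shows that
\begin{equation}\label{N}
N(U)=\div\Xi+\kappa\nabla\div(\sigma\nabla\sigma),
\end{equation}
where the entries of $\Xi$ are finite sums of terms
\[
F(\sigma)y_1y_2\quad\text{and}\quad F(\sigma)\sigma\partial_jm_k .
\]
Here $y_1,y_2$ are components of $(a,\nabla\sigma,m)$, and the functions $F$ are analytic at $0$ and independent of $\e,\Omega$. A factor $y_i=a$ occurs only in the pressure term $Q$. Fix $c_1>0$ such that the Taylor series of these $F$, and of their first two derivatives, converge absolutely in the algebra $X^0(C_0)$ on the ball of radius $4c_1$.

\begin{lemm}\label{lem:uniq}
Let $p=\infty$. There is $c_*\in(0,1/2]$ with the following property. Let $V\in C([0,T];X^{-1})\cap L^1(0,T;X^1)$ solve \eqref{eq:1} with an additional force $f$ in the momentum equation, and let $\sup_t\|\sigma_V\|_{X^0}\le2c_*$. Let $U$ be a strong solution on $[0,T]$, and put
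\[
e=\|U(0)-V(0)\|_{X^{-1}}+\|f\|_{L^1(0,T;X^{-1})}.
\]
If $e\le1/C$, then $\sup_t\|U-V\|_{X^{-1}}\le Ce$. The constant $C$ may depend on $T$, $\Omega$ and the norm of $V$.
\end{lemm}
\begin{proof}
Put $Z=U-V$. We use \eqref{N} and $\|Z\|_{X^0}^2\ls\|Z\|_{X^{-1}}\|Z\|_{X^1}$. As long as $\|Z\|_{X^{-1}}\le c_*$, they give
\[
\|N(U)-N(V)\|_{X^{-1}}\le C'c_*\|Z\|_{X^1}+C_V\|V\|_{X^1}\|Z\|_{X^{-1}},
\]
with $C'$ independent of $V$. For $t\le1/|\Omega|$, Lemma \ref{lem:spec} and \eqref{Sigma} give $|e^{-tA}|\ls e^{-c|\xi|^2t}$ for all $\xi$. Divide $[0,T]$ into intervals of length at most $1/|\Omega|$ on which $\|V\|_{L^1X^1}$ is small. On each interval, if $c_*$ is small, both terms are absorbed in the $L^\infty X^{-1}\cap L^1X^1$ estimate for $Z$. Iteration and a continuity argument finish the proof.
\end{proof}

This gives the uniqueness in both theorems. We return to general $p$. For $Z=(b,m)\in\bE$, put $|Z|_*=\|\nabla\sigma\|_\bH$. Then
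\begin{equation}\label{star}
\|\sigma\|_{X^0(C_0)}+\|\nabla\sigma\|_{X^0(L^2)}\ls|Z|_*\ls\|\min\{1,\e|D|\}Z\|_\bE .
\end{equation}
For a vector field $f=f_1+f_2\in\bF+\bS$, Lemma \ref{lem:B} and \eqref{l3} give
\begin{equation}\label{cap}
\begin{split}
\|\div(\sigma f)\|_\bG&\ls\|\div(\sigma f_1)\|_{X^0(L^1)}+\|\sigma f_2\|_{X^0(B)}\\
&\ls\|\nabla\sigma\cdot f_1\|_{X^0(L^1)}+\|\sigma\|_{X^0(C_0)}^{1/2}\|\sigma\|_{X^0(W)}^{1/2}\big(\|f_1\|_\bF+\|f_2\|_\bS\big).
\end{split}
\end{equation}
In particular, for $Z,Z'\in\bE$,
\begin{equation}\label{cap2}
\|\div(\sigma\nabla\sigma')\|_\bG\ls|Z|_*^{1/2}\|Z\|_\bE^{1/2}|Z'|_* .
\end{equation}
The terms of $\Xi$ lie in $X^0(L^1)$. By Lemma \ref{lem:lin}, the map $Z\mapsto\D N(Z)\in\bE$ is therefore $C^2$ on the convex set
\[
\mathcal O_R=\{Z\in\bE:\ \|Z\|_\bE<R,\ \|\sigma\|_{X^0(C_0)}<c_1\}.
\]
The map and its first two derivatives are bounded in terms of $R$, uniformly in $\e$ and $\Omega$.

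For $0<T\le\infty$, we single out the principal quadratic terms:
\[
N_2(Z,Z')=-\div(m\otimes m')-q\nabla(bb'),\qquad\cB_T=\D\,1_{t\le T}N_2 .
\]
By \eqref{l2}, $\cB_T$ is a bounded bilinear map from $X^0(L^2(0,T))$ to $\bE$.

Consider any sequence of parameters $(\e_n,\Omega_n)$. We call free solutions $\bar U_n$ with frequencies in $\Sigma_n$ \emph{negligible} if the following two conditions hold:
\begin{itemize}
\item $\|\bar U_n\|_{X^{-1}(C_0)}+\|\bar m_n\|_{X^0(L^2)}\to0$;
\item for each $R$, the maps $Z\mapsto\D[N(\bar U_n+Z)-N(Z)]$ from $\mathcal O_R$ to $\bE$ tend to $0$ uniformly, and so do their Lipschitz constants.
\end{itemize}

\begin{prop}\label{prop:stab}
Let $\bar U_n$ be negligible, and let $0<T_n\le\infty$. Let $Z^0_n$ be free solutions bounded in $\bE$, and let $V_n$ be bounded in $X^0(L^2)$. Put $Y_n=Z_n^0+\cB_{T_n}(V_n,V_n)$ and assume
\begin{equation}\label{approx}
\|Y_n-V_n\|_{X^0(L^2(0,T_n))}\to0,\qquad|Y_n|_*\to0 .
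\end{equation}
Then, for large $n$, there are $Z_n\in\bE$ with $\|Z_n-Y_n\|_\bE\to0$ such that $U_n=\bar U_n+Z_n$ is a strong solution up to time $T_n$, with datum $\bar U_n(0)+Z_n^0(0)$. Moreover, $\|\sigma_{U_n}\|_{X^0(C_0)}\to0$, and $U_n\in L^1(0,T';X^1)$ for every finite $T'\le T_n$.
\end{prop}
\begin{proof}
We drop the index $n$; constants may depend on the assumed bounds. We solve
\[
Z=Z^0+\mathcal N(Z),\qquad\mathcal N(Z)=\D N(\bar U+Z)-\D\,1_{t>T}N_2(Z,Z).
\]
Every term of $N(Y)-N_2(Y,Y)$ contains a factor $\sigma$, $\nabla\sigma$ or $b-a$, and $|\widehat b-\widehat a|\ls|\xi||\widehat\sigma|$. So \eqref{star}, \eqref{cap2} and \eqref{approx} give
\begin{equation}\label{res}
\|Z^0+\mathcal N(Y)-Y\|_\bE\to0 .
\end{equation}

Next we linearize at $Y$, using $\D N(Z)$ in place of $\D N(\bar U+Z)$. The terms $F(\sigma_Y)\sigma_Y\partial m_Z$, and those coming from $\div(\sigma\nabla\sigma)$, have operator norm $o(1)$ by \eqref{star} and \eqref{cap2}. The other terms form an operator $\mathcal TZ=\D\div\Xi_YZ$, where $\Xi_Y$ is local in time. For every interval $I$,
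\[
\|\Xi_YZ\|_{X^0(L^1(I))}\le C\omega(I)\|Z\|_I,
\]
where
\begin{align*}
\|Z\|_I&=\|Z\|_{X^{-1}(L^\infty(I))}+\|Z\|_{X^0(L^2(I))},\\
\omega(I)&=\|Y\|_{X^0(L^2(I))}+\|m_Y\|_{X^1(L^1(I))}.
\end{align*}
Since $p'\le2$, Minkowski's inequality gives $\sum_k\omega(I_k)^2\ls\|Y\|_\bE^2$ for disjoint intervals $I_k$. Hence $[0,\infty)$ splits into a bounded number of consecutive intervals on which $\omega$ is as small as we wish.

If $Z-\tau\mathcal TZ=G$ with $0\le\tau\le1$, then \eqref{l2} and causality give
\[
\|Z\|_{I_k}\le C\|G\|_\bE+\tfrac12\sum_{l\le k}\|Z\|_{I_l}.
\]
By induction on $k$, and then by \eqref{l2} again, $\|Z\|_\bE\le C\|G\|_\bE$. The method of continuity shows that $I-\mathcal T$ is invertible on $\bE$, with uniformly bounded inverse. By \eqref{res}, the $C^2$ bounds and negligibility, the map
\[
Z'\mapsto(I-\mathcal T)^{-1}\big[Z^0+\mathcal N(Y+Z')-Y-\mathcal TZ'\big]
\]
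is a contraction on a fixed small ball of $\bE$ for large $n$. Its fixed point tends to $0$. We take $Z=Y+Z'$.

It remains to prove that $U\in L^1(0,T';X^1)$. We already know that $U\in L^2(0,T';X^0)$. Let $w_k(\xi)=\min\{|\xi|,k\}$, which is subadditive. The nonlinearity is the sum of first derivatives of terms $F(\sigma)y_1y_2$ and second derivatives of $\sigma m/(1+\sigma)$ and $\sigma\nabla\sigma$. On the dyadic blocks which miss the bounded set $\Sigma$, we have $|e^{-tA}|\ls e^{-c|\xi|^2t}$. Therefore
\[
\|w_k(D)U\|_{L^1(0,T';X^0)}\le C'+C\|\sigma\|_{X^0(C_0)}\|w_k(D)U\|_{L^1(0,T';X^0)},
\]
where $C'$ is independent of $k$, and $C$ is independent of $k$ and $n$. We absorb the last term and let $k\to\infty$.
\end{proof}

\noindent\textbf{Second step: The slow part of the density}\par
For a given $a_0$, we define the free solution $\bar U$ by
\begin{equation}\label{bar}
\widehat{\bar U}=e^{-\theta t}\Pi(\widehat{b_0},0),\qquad b_0=\e\Lambda(D)a_0 .
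\end{equation}
In general it does not belong to $\bE$. The next two lemmas give conditions under which it is negligible.

\begin{lemm}\label{lem:slow1}
Let $\e\le1$ and $|\Omega|\le L\e^{-\beta_p}$. Put $\Phi=1_\Sigma|\widehat{a_0}|$ and $\varrho=[\Phi]_{-1}+[\Phi]_{s_p-3/p}$. Along any sequence with $\varrho\to0$, the solutions \eqref{bar} are negligible.
\end{lemm}
\begin{proof}
We have $\e\delta\le L$. By \eqref{Sigma}, on $\Sigma$ we have $\e\Lambda\sim1$, $\e|\xi|\ls\gamma$ and $\theta\gtrsim|\xi|^4/\delta^2$. Hence
\[
\|\widehat{\bar a}\|_W\ls\Phi,\qquad\|\widehat{\bar a}\|_B\ls\delta|\xi|^{-2}\Phi,\qquad|\widehat{\bar m}|\ls\gamma e^{-\theta t}\Phi .
\]
It follows that
\begin{equation}\label{s1}
\|\bar U\|_{X^{-1}(W)}+\|\bar\sigma\|_{X^0(W)}+\|\nabla\bar\sigma\|_\bS+\|\bar m\|_{X^0(L^2)}+\|\e\bar m\|_{X^2(L^1)}\ls\varrho .
\end{equation}
Also $\|\widehat{\bar a}(\eta)\widehat{\bar a}(\eta')\|_B\ls\delta|\eta|^{-1}|\eta'|^{-1}\Phi(\eta)\Phi(\eta')$, so
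\begin{equation}\label{s2}
\|\e\bar a^2\|_{X^0(B)}\ls\varrho^2 .
\end{equation}
The same bound holds for any part of the convolution integral defining $\bar a^2$.

\emph{A kernel estimate.} For $k=1,2$, put
\[
T_k(\xi)=\int_{|\eta|\le2|\eta'|}\min\Big\{\e,\ \frac{|\xi|\delta^k}{|\eta|^2|\eta'|^k}\Big\}\Phi(\eta)G_k(\eta')\,d\eta,
\]
where $G_1\ge0$ is arbitrary and $G_2=\Phi$. We claim that
\begin{equation}\label{ker}
[T_1]_{-1}\ls\varrho[G_1]_{-1},\qquad[T_2]_{-1}\ls\varrho^2 .
\end{equation}
The region $|\eta'|\le4|\xi|$ contributes at most $C[\e\Phi]_0[G_k]_{-1}$, and $[\e\Phi]_0\ls\varrho$.

In the remaining region, $|\eta|\sim|\eta'|\sim M$ and $|\xi|\sim K\le M$, with $K,M$ dyadic. Put $r=\max\{p,9\}$ and $\Theta=\delta^kM^{-2-k}$. By \eqref{hh}, the product of the $L^{p'}$ norms of $\Phi$ and $G_k$ on $|\eta|\sim M$ appears with the factor
\begin{equation}\label{sum}
\sum_{K\le M}K^{\frac6p-1}\min\{\e,K\Theta\}\ls M^{\frac6p-\frac6r}\e^{\frac6r}\Theta^{1-\frac6r}.
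\end{equation}
For $p<\infty$, this follows from $K^{6/p}\le M^{6/p-6/r}K^{6/r}$ by summing two geometric series which meet at $K=\e/\Theta$. For $p=\infty$, we use the second entry of the minimum and integrate over all $\xi$ at once. This gives the right side of \eqref{sum} directly.

The assumption on $\Omega$ says that $\e^{3/r}\delta^{1-6/r}\ls1$. Also $s_p=\frac3p-2+\frac9r$. So the right side of \eqref{sum} is at most
\[
C(\e M)^{3/r}M^{s_p}M^{\frac3p-1}\quad(k=1),\qquad CM^{2s_p}\quad(k=2).
\]
Since $\e M\ls1$ on $\Sigma$, summing over $M$ proves \eqref{ker}.

\emph{Products with $\bar a$.} We have
\[
|\xi|\|\widehat{\bar a}(\eta)\widehat{\bar a}(\eta')\|_{L^1}\ls\frac{|\xi|\delta^2}{|\eta|^2|\eta'|^2}\Phi(\eta)\Phi(\eta'),\qquad
\e\|\widehat{\bar a}(\eta)\widehat{\bar a}(\eta')\|_W\ls\e\Phi(\eta)\Phi(\eta').
\]
Split the convolution defining $\bar a^2$ according to which bound is smaller. By symmetry, \eqref{ker} and \eqref{s2}, we obtain
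\begin{equation}\label{aa}
\bar a^2=g+\e^{-1}h,\qquad\|g\|_{X^0(L^1)}+\|h\|_\bS\ls\varrho^2 .
\end{equation}
The function $h$ has frequencies $|\xi|\le2\delta$, so also $\|\e h\|_{X^0(W)}\ls\varrho^2$.

Next we claim that
\begin{equation}\label{af}
\|\bar af\|_\bG\ls\varrho\big(\|f\|_\bH+\|\e f\|_{X^0(W)}\big).
\end{equation}
Let $\eta$ be the frequency of $\bar a$. Let $h_1$ be the part of $\e\bar af$ with $|\eta|>2|\eta'|$. There $|\xi|\sim|\eta|$, so
\begin{align*}
\|h_1\|_{X^{-1}(W)}&\ls\|\bar a\|_{X^{-1}(W)}\|\e f\|_{X^0(W)},\\
\|h_1\|_{X^1(L^1)}&\ls\|\nabla\bar\sigma\|_{X^0(L^2)}\|f\|_{X^0(L^2)}.
\end{align*}
These two norms control $\|h_1\|_\bS$.

For $|\eta|\le2|\eta'|$, write $f=f_1+f_2\in\bF+\bS$. The part with $f_1$ is bounded in $X^0(L^1)$ by $C\|\bar a\|_{X^{-1}(C_0)}\|f_1\|_{X^1(L^1)}$. For $f_2$, put $G_1(\eta')=\|\widehat{f_2}\|_W+|\eta'|\|\widehat{f_2}\|_B$. The product $\pi=\widehat{\bar a}(\eta)\widehat{f_2}(\eta')$ satisfies
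\[
|\xi|\|\pi\|_{L^1}\ls\frac{|\xi|\delta}{|\eta|^2|\eta'|}\Phi(\eta)G_1(\eta'),\qquad\e\|\pi\|_W\ls\e\Phi(\eta)G_1(\eta').
\]
Split as before into $g_2+\e^{-1}h_2$. Then \eqref{ker} bounds $g_2$ in $X^0(L^1)$ and $h_2$ in $X^{-1}(W)$. By Lemma \ref{lem:B} (2),
\[
\|h_2\|_{X^0(B)}\ls\|\bar\sigma\|_{X^0(W)}\|f_2\|_{X^0(B)}.
\]
This proves \eqref{af}. Applying it with $f=h$ to $\e\bar a^3=\bar\sigma g+\bar ah$, we get
\begin{equation}\label{aaa}
\|\e\bar a^3\|_\bG\ls\varrho^3 .
\end{equation}

\emph{Conclusion.} Consider functions $U=\tau\bar U+Z$ with $\tau\in\R$ and $Z\in\bE$, and give the pair $(\tau,Z)$ the norm $|\tau|\varrho+\|Z\|_\bE$. By \eqref{s1}, this norm controls $\sigma$ in $X^0(W)$, $\nabla\sigma$ in $\bH$, $m$ in $X^0(L^2)$ and $a$ in $X^{-1}(C_0)$. So \eqref{cap} and the estimates for the terms $F(\sigma)y_1y_2$ with $y_i\ne a$ remain valid.

The only new viscous term is $\sigma\nabla\bar m$. Separating $|\eta|\le|\eta'|$ from $|\eta|>|\eta'|$, we find
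\[
\|\sigma\nabla\bar m\|_{X^0(L^1)}\ls\|a\|_{X^{-1}(C_0)}\|\e\bar m\|_{X^2(L^1)}+\|\nabla\sigma\|_{X^0(L^2)}\|\bar m\|_{X^0(L^2)}.
\]

Finally, write $Q=qa^2+q'\e a^3+F(\sigma)(\e a^2)^2$ with a constant $q'$. The bilinear map $\e aa'$ is bounded into $X^0(L^2)$, by \eqref{s2} when both factors equal $\bar a$. This handles the last term. It also handles the cubic term when one factor comes from $\bE$; the other case is \eqref{aaa}. The quadratic term is bounded in $\bG$ by \eqref{aa} and \eqref{af}.

Thus $\D N$ has uniformly bounded first and second derivatives on bounded sets of pairs $(\tau,Z)$ with $\|\sigma\|_{X^0(C_0)}<2c_1$. Since $(1,0)$ has norm $\varrho$, the lemma follows.
\end{proof}

\begin{lemm}\label{lem:slow2}
Let $p=\infty$ and $|\widehat{a_0}|\ls\jp\xi^{-9}$. Along any sequence with $\e\to0$ and $|\Omega|\ge1$, the solutions \eqref{bar} are negligible.
\end{lemm}
\begin{proof}
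On $\Sigma$ we have $|\xi_3|/|\xi|\le\e|\xi|$ and
\begin{equation}\label{th}
\sqrt\theta\sim\gamma|\xi|\ge\e^{-1}\Big(\frac{|\xi_3|}{|\xi|}+\frac{|\xi|^2}{|\Omega|}\Big).
\end{equation}
Integrating in polar coordinates, first in the variable $\xi_3/|\xi|$, we obtain
\begin{equation}\label{dec}
\begin{gathered}
\|\bar U\|_{X^{-1}(W)}+\|\bar\sigma\|_{X^0(W)}+\|\bar m\|_{X^0(L^2)}\ls\e,\\
\|\jp D^2\bar U(t)\|_{X^0}\ls\frac{\e}{(1+t)^{1/2}},\qquad\|(\bar m,\nabla\bar m,\partial_3\bar a)(t)\|_{X^0}\ls\frac\e{1+t}.
\end{gathered}
\end{equation}
Since $p=\infty$, we have $X^0(L^1)=L^1X^0$. Lemma \ref{lem:B} (1) gives
\begin{equation}\label{hardy}
\int_0^\infty t^{-1/2}\|f(t)\|_{X^0}\,dt\ls\|f\|_\bH .
\end{equation}

\emph{Mixed terms.} Expand $N(\bar U+Z)$ using \eqref{N}, and consider the monomials containing both $\bar U$ and $Z$. In $\Xi$ there are two cases. Suppose that $y_1$ and $y_2$ both come from $Z$, or that $\partial m$ does. Then there is a factor $\bar\sigma$, which is $O(\e)$ in $X^0(C_0)$. Otherwise some factor from $Z$ lies in $\bH$ (recall that $\sigma_Z=\e a_Z$). We pair it with a decaying factor from $\bar U$ and use \eqref{hardy}; the other factors lie in $X^0(C_0)$.

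The same argument bounds $\div(\sigma_Z\nabla\bar\sigma)$ in $X^0(L^1)$. For $\div(\bar\sigma\nabla\sigma_Z)$ we use \eqref{cap} and \eqref{hardy}. These estimates are multilinear in $Z$. So the mixed terms and their Lipschitz constants are $O(\e)$ on $\mathcal O_R$.

\emph{The source term $\D N(\bar U)$.} By \eqref{dec}, the terms which are at least cubic, or contain $\bar m$ or $\partial_3\bar\sigma$, are $O(\e^2)$ in $X^{-1}(L^1)$. Up to such terms, $N(\bar U)=\nabla g+f$, where
\[
g=-q\bar a^2+\kappa\bar\sigma\Delta\bar\sigma+\tfrac\kappa2|\nabla\bar\sigma|^2,\qquad f=-\kappa\div_h(\nabla_h\bar\sigma\otimes\nabla_h\bar\sigma).
\]
By \eqref{th}, the function $e^{-(\theta(\eta)+\theta(\eta'))t}$ has $B$ norm at most $C|\eta|^{1/2}|\eta'|^{1/2}|\eta_3\eta_3'|^{-1/2}$, and its $W$ norm is $1$. Hence $\|g\|_\bG\le\|\e g\|_\bS\ls\e$.

The force $f$ is horizontal. Put $G=-J\widehat f/\Omega$, so that $A(0,G)=(i\zeta\cdot G,\widehat f+\sM G)$. Integration by parts gives
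\[
\widehat{\D f}=(0,G)-e^{-tA}(0,G(0))-\int_0^te^{-(t-s)A}(i\zeta\cdot G,\ \partial_sG+\sM G)\,ds .
\]
By Lemma \ref{lem:lin} and $|\xi|^2\ls|\zeta|$,
\[
\|\D f\|_\bE\ls\|f\|_{X^{-1}(W)}+\int\frac{|\zeta|}{\gamma|\Omega|}\,\frac{\|\widehat f\|_{L^1_t}}{|\xi|}\,d\xi .
\]
The first term is $O(\e^2)$. On $\Sigma$, the arithmetic-geometric mean inequality gives $|\zeta|/(\gamma|\Omega|)\le|\xi|^{3/2}|\Omega\xi_3|^{-1/2}$. Hence, for all $\xi$,
\[
\frac{|\zeta|}{\gamma|\Omega|}\ls\e^{-1}\jp\xi^3|\Omega\xi_3|^{-1/2}.
\]
Put $l=|\eta_h|+|\eta_h'|$. By \eqref{th},
\[
\big(\theta(\eta)+\theta(\eta')\big)^{1/2}\gtrsim\frac{|\eta_3|+|\eta_3'|+l^3/|\Omega|}{\e\jp\eta\jp{\eta'}}.
\]
So the integral is bounded by a constant times
\[
\e^3\iint\frac{\jp{\eta_h}^{-3}\jp{\eta_h'}^{-3}\,d\eta\,d\eta'}{|\Omega|^{1/2}|\eta_3+\eta_3'|^{1/2}\big(|\eta_3|+|\eta_3'|+l^3/|\Omega|\big)^2}.
\]
By scaling, the integration in $(\eta_3,\eta_3')$ cancels the power of $|\Omega|$ and leaves
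\[
C\e^3\iint\jp{\eta_h}^{-3}\jp{\eta_h'}^{-3}\,l^{-3/2}\,d\eta_h\,d\eta_h'\ls\e^3 .\qedhere
\]
\end{proof}

\noindent\textbf{Third step: Global existence}\par
We need the following result, which is proved in Appendix \ref{sec:A}.

\begin{prop}\label{prop:ZK}
Let $\alpha,\beta\in\R$, and let $w_0\in X^{-1}$ be real. Then the equation
\begin{equation}\label{ZK}
\partial_tw+\partial_3(\alpha\Delta_hw+\beta w^2)=\Delta_*w,\qquad\Delta_*=\tfrac12(\mu\Delta_h+\partial_3^2),
\end{equation}
has a global solution $w\in\bF$ with $w(0)=w_0$.
\end{prop}

Suppose that Theorem \ref{thm:1} or \ref{thm:2} is false. Then there are admissible parameters $\e_n\to0$, $|\Omega_n|\to\infty$ and admissible data for which the conclusion fails with $C=n$. Passing to a subsequence, we may assume that the data converge in $\mathcal Y^{s_p}_p$ to some $U_0=(a_0,m_0)$, and that $\alpha_n\to\alpha\in[0,\infty]$. After a reflection in $x_2$, we may also assume $\Omega_n>0$. The corresponding $U_{0,n}=(b_{0,n},m_{0,n})$ tend to $U_0$ in $X^{-1}$.

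By \eqref{Sigma}, $1_{\Sigma_n}\to0$ almost everywhere. So the solutions $\bar U_n$ in \eqref{bar} are negligible, by Lemma \ref{lem:slow1} and dominated convergence, or by Lemma \ref{lem:slow2}. Put $Z_n^0=S(t)U_{0,n}-\bar U_n$. Lemmas \ref{lem:spec} and \ref{lem:lin} give
\begin{equation}\label{Z0}
\|Z_n^0-S(t)1_{\Sigma_n^c}(D)U_0\|_\bE\ls\|U_{0,n}-U_0\|_{X^{-1}}+\|1_{\Sigma_n}(D)U_0\|_{X^{-1}}\to0 .
\end{equation}

We apply Proposition \ref{prop:stab} with $T_n=\infty$ and write $\cB=\cB_\infty$. The functions $V_n$ chosen below satisfy $\|\widehat{V_n}(\cdot,\xi)\|_{L^2}\le\Psi(\xi)$ for a fixed $\Psi$ with $[\Psi]_0<\infty$. Since $\D$ commutes with Fourier multipliers, \eqref{star} and \eqref{Z0} give
\[
|Y_n|_*\ls\big[\min\{1,\e_n|\xi|\}\big(|\xi|^{-1}|\widehat{U_0}|+\Psi*\Psi\big)\big]_0+o(1)\to0 .
\]
So only the first condition in \eqref{approx} has to be checked.

\emph{Case $\alpha=\infty$.} Take $V_n=S(t)1_{\Sigma_n^c}(D)U_0$. The condition follows from \eqref{Z0} and Lemma \ref{lem:disp}.

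\emph{Case $\alpha<\infty$.} Let $w_\pm\in\bF$ solve \eqref{ZK} with coefficients $(\pm\alpha,\pm\frac{1+q}2)$ and data $\frac12(a_0\pm m_{0,3})$. Put
\[
V^{\pm1}=w_\pm\,(1,\pm e_3),\qquad V^{\pm2}=e^{-t\ell_{\pm2}(D)}P_{\pm2}U_0,\qquad V_n=\sum_ke^{-it\varphi_k(D)}V^k .
\]
We have
\[
P_{\pm1}\big(0,N_2(V^{\pm1},V^{\pm1})\big)=\mp\tfrac{1+q}2\partial_3(w_\pm^2)\,(1,\pm e_3).
\]
So for $k=\pm1$,
\[
V^k=e^{-t\ell_k}P_kU_0+\int_0^te^{-(t-s)\ell_k}P_k\big(0,N_2(V^k,V^k)\big)\,ds .
\]
By \eqref{Z0}, Lemma \ref{lem:av} and dominated convergence,
\[
Z_n^0-\sum_ke^{-it\varphi_k}e^{-t\ell_k}P_kU_0\to0\quad\text{in }X^0(L^2).
\]
It remains to prove the following two limits in $X^0(L^2)$. If $k=l=\pm1$, then
\[
\cB(e^{-it\varphi_k}V^k,e^{-it\varphi_l}V^l)-e^{-it\varphi_k}\int_0^te^{-(t-s)\ell_k}P_k\big(0,N_2(V^k,V^l)\big)\,ds\to0 .
\]
For all other pairs $(k,l)$, the first term itself tends to $0$.

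These expressions are uniformly bounded bilinear maps on $X^0(L^2)$. We may therefore replace $\widehat{V^k}$ by a function in $C_c^\infty((0,\infty)\times\R^3)$ with values in the range of $P_k$. For fixed $\xi$ with $\xi_3\ne0$ and large $n$, we have $|e^{-tA}|\ls e^{-c|\xi|^2t}$. The $L^2_t$ norms are dominated by $C\Psi*\Psi$. So it suffices to prove convergence for fixed $t$ and $\xi$.

By Lemma \ref{lem:av}, we must consider, for $j=\pm1,\pm2$, the integrals
\[
\int_0^t\!\!\int e^{is(\varphi_j(\xi)-\varphi_k(\eta)-\varphi_l(\eta'))}\,\mathfrak a_{jkl}(s,\eta)\,d\eta\,ds .
\]
Here the amplitude $\mathfrak a_{jkl}$ is smooth and independent of $n$. It has compact support in $\eta$ and vanishes near $s=0$. There are three cases.
\begin{itemize}
\item If $k\ne l$ and one of them is $\pm1$, the $\eta_3$ derivative of the phase is a nonzero constant times $s/\e$. Integration by parts in $\eta_3$ gives $O(\e)$.
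\item If $|k|=|l|=2$, the force $N_2$ is horizontal, so only $|j|=2$ occurs. The time frequency is an odd multiple of $\Omega$, up to $O(\Omega/\delta^2)$. Integration by parts in $s$ gives $O(1/\Omega)$.
\item If $k=l=\pm1$, the time frequency is $\varphi_j(\xi)-\varphi_k(\xi)$. For $j\ne k$ it tends to infinity in modulus. For $j=k$ it vanishes, and we obtain exactly the subtracted term.
\end{itemize}

Thus Proposition \ref{prop:stab} applies in both cases. It gives global solutions $\bar U_n+Z_n$ with $Z_n$ bounded in $\bE$ and $\|\sigma_n\|_{X^0(C_0)}\to0$. They have all the asserted properties, with $C$ independent of $n$. This contradiction proves Theorems \ref{thm:1} and \ref{thm:2}.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:sharp}
In this section the spaces $X^s$ and $\bE$ are taken with exponent $\infty$. The letter $p$ refers only to the norm of the data.

\medskip\noindent\textbf{First step: Norm inflation}\par
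Consider a sequence of parameters $(\e,\Omega,M)$ such that
\begin{equation}\label{seq}
\gamma_0:=M/\delta\to0,\qquad\e M\to0 .
\end{equation}
Fix $R\ge1$, a small constant $\tau\in(0,1)$, and a nonzero radial function $0\le\chi\in C_c^\infty(|\xi|<1)$. Put $T=\delta^2/M^4$, $K=\tau\e/T$, $m_0=0$ and
\[
\widehat{a_0}(\xi)=\frac{R}{T^{1/2}K^3}\Big(\chi\Big(\frac{\xi-Me_1}K\Big)+\chi\Big(\frac{\xi+Me_1}K\Big)\Big).
\]
Then $K/M=\tau\e M\gamma_0^2\to0$, and for every $s$,
\begin{equation}\label{data}
\|a_0\|_{\fB^s_{p,1}}\ls R\,\tau^{-\frac3p}\,\e^{-\frac3p}\delta^{\frac6p-1}M^{s+2-\frac{12}p}.
\end{equation}
On the support of $\widehat{a_0}$ we have $|\zeta|/|\Omega|\sim\gamma_0$ and $|\zeta_3|/|\xi|^2\ls\gamma_0^2$. So the support lies in $\Sigma$, and there $\gamma\sim\gamma_0$ and $\theta\sim1/T$. Also $\|b_0\|_{X^{-1}}\sim R\gamma_0$.

We apply Proposition \ref{prop:stab} on $[0,T]$ with $\bar U=0$ and
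\[
Z^0=S(t)(b_0,0),\qquad V=(v,0),\qquad\widehat v=e^{-\theta t}\Pi_{bb}\widehat{b_0}\ge0 .
\]
By Lemmas \ref{lem:spec} and \ref{lem:lin},
\[
\|Z^0\|_\bE+\|V\|_{X^0(L^2)}\ls R,\qquad\|Z^0-V\|_{X^0(L^2)}\ls R\gamma_0\to0 .
\]
On $[0,T]$, the function $U^*=\cB_T(V,V)$ equals $-q\D\nabla(v^2)$. By \eqref{nf} and $|e^{-tA}|\le1$,
\[
\|U^*\|_{X^0(L^2(0,T))}\ls T^{1/2}\|\e v^2\|_{X^0(W)}\ls\e R^2T^{-1/2}=R^2\e M\gamma_0\to0 .
\]
The function $Y=Z^0+U^*$ has frequencies $|\xi|\le3M$, so $|Y|_*\ls\e MR^2\to0$. Thus \eqref{approx} holds. We obtain a strong solution $U$ on $[0,T]$ with
\[
\sup_t\|\sigma\|_{X^0}\to0,\qquad\|U(T)-Y(T)\|_{X^{-1}}\to0 .
\]

Let $|\xi|\le2K$, where $\widehat Y=\widehat{U^*}$. Put $I(\xi)=\int_0^T\widehat{v^2}(t,\xi)\,dt$. Since $\widehat v\sim\widehat{a_0}\ge0$ on $[0,T]$,
\[
I(\xi)\sim R^2K^{-3}(\chi*\chi)(\xi/K).
\]
We have $|\widehat{U^*}(t,\xi)|\le|q||\xi|I(\xi)$ for $t\le T$. The vertical momentum equation contains no Coriolis term:
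\[
\partial_t\widehat{m_3^*}=-iq\xi_3\widehat{v^2}-i\zeta_3\widehat{b^*}-(\sM\widehat{m^*})_3 .
\]
Since $T(|\zeta|+|\xi|^2)\ls TK/\e=\tau$, integration in time gives
\[
|\widehat{m_3^*}(T,\xi)|\ge|q|\big(|\xi_3|-C\tau|\xi|\big)I(\xi).
\]
We divide by $|\xi|$, integrate over $|\xi|\le2K$, and fix $\tau$ small. Since $q\ne0$, we get
\begin{equation}\label{infl}
\liminf\|m(T)\|_{X^{-1}}\ge cR^2,
\end{equation}
with $c>0$ independent of $R$.

For (1), fix $\e,\Omega$ and let $M\to0$. Since $s>\frac{12}p-2$, the data tend to $0$ in $\mathcal Y^s_p$ by \eqref{data}. For (2), take $M=1$. The assumption gives $\delta\to\infty$ and $\e^{-3/p}\delta^{6/p-1}\to0$. In both cases \eqref{seq} holds. Letting $R\to\infty$ slowly along the sequence proves the two norm inflation statements.

\medskip\noindent\textbf{Second step: Generic data}\par
Fix $\e,\Omega,p,s$ as in (1). Let $\mathcal F_k\subset\mathcal Y^s_p$ be the set of data with a global strong solution such that $\sup_t\|m\|_{X^{-1}}\le k$ and $\sup_t\|\sigma\|_{X^0}\le c_*$. We show that $\mathcal F_k$ is nowhere dense.

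Take a datum in $\mathcal F_k$, with solution $V$. The first step gives a solution $U$ on some $[0,T]$, with arbitrarily small datum in $\mathcal Y^s_p$, such that
\[
\|m_U(T)\|_{X^{-1}}>2k+1,\qquad\sup_t\|\sigma_U\|_{X^0}\le c_* .
\]
Put $U_y=U(\cdot,\cdot-y)$. Then $V+U_y$ solves \eqref{eq:1} with the additional force
\[
f_y=N(V)+N(U_y)-N(V+U_y).
\]
By \eqref{N}, $f_y$ is the divergence of an absolutely convergent series of products. Each product has a factor from $V$ and a factor from $U_y$, and all factors lie in $X^0$ for almost every $t$. For $g,h\in X^0$ we have $\|g\,h(\cdot-y)\|_{X^0}\to0$ as $|y|\to\infty$, because $C_c^\infty$ is dense in $X^0$. Dominated convergence gives $\|f_y\|_{L^1(0,T;X^{-1})}\to0$.

Fix $y$ large. By Lemma \ref{lem:uniq}, any strong solution on $[0,T]$ whose datum is close to that of $V+U_y$ stays within distance $1$ of $V+U_y$ in $X^{-1}$. Its momentum at time $T$ then has norm greater than $k$. So arbitrarily close to each point of $\mathcal F_k$ there is an open set which misses $\mathcal F_k$. Hence $\mathcal F_k$ is nowhere dense, and $\bigcup_k\mathcal F_k$ is meagre.\qed

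\appendix
\section{Proof of Proposition \ref{prop:ZK}}\label{sec:A}
In this appendix, constants may depend on $\alpha$, $\beta$ and $w_0$, and $\|\cdot\|$ is the $L^2$ norm.

\emph{Local theory.} The linear propagator is bounded by $e^{-c|\xi|^2t}$. So the bilinear Duhamel map sends $X^0(L^2)\times X^0(L^2)$ into $\bF$, on any time interval. Picard iteration gives a unique solution on $[0,\tau]$ whenever the free solution has norm at most some $\epsilon_1>0$ in $X^0(L^2(0,\tau))$. In particular, data which are small in $X^{-1}$ give small solutions in $\bF$. The same iteration works with the weight $e^{\sqrt t|\xi|}$, as in \cite{LR}. Hence all space derivatives of a solution are bounded, locally uniformly in $t>0$. Let $w$ be the maximal solution, defined on $[0,T_*)$.

\emph{Energy estimate.} Following Calder\'on \cite{Ca}, write $w_0=v_0+z_0$, where $z_0$ is a Schwartz function and $v_0$ is small in $X^{-1}$. Let $v$ be the global solution with datum $v_0$; we arrange $\|v\|_\bF\ll\epsilon_1$. Then $z=w-v$ solves
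\[
\partial_tz+\alpha\partial_3\Delta_hz-\Delta_*z=-\beta\partial_3((w+v)z)=-\beta\partial_3(z^2+2vz).
\]
Regard this as a linear equation with coefficient $w+v\in L^2_{\rm loc}L^\infty$. On short intervals its Picard iterates converge both in $X^0(L^2)$ and in $C_tL^2\cap L^2_tH^1$. So $z$ has finite energy on $[0,T_*)$. Since the coefficient is smooth, $z(t)\in H^\infty$ for $t>0$. We have
\[
\frac d{dt}\|z\|^2+c\|\nabla z\|^2\ls\|\partial_3v\|_{L^\infty}\|z\|^2,
\]
and $\nabla v\in L^1(0,\infty;L^\infty)$. Therefore
\begin{equation}\label{en}
\sup_{t<T_*}\|z\|^2+\int_0^{T_*}\|\nabla z\|^2dt<\infty .
\end{equation}

\emph{$H^1$ estimate.} Suppose that $T_*<\infty$. We work on $[T_*/2,T_*)$, where $v$ is bounded in $W^{1,\infty}$, and we show that $z$ is bounded in $H^1$. If $\alpha=0$, the maximum principle bounds $w$ in $L^\infty$, and the claim follows by testing the equation for $z$ with $\Delta z$.

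Let $\alpha\ne0$, and put
\[
\mathcal H=\int\Big(\frac12|\nabla_hz|^2-\frac\beta{3\alpha}z^3\Big)dx,\qquad Y=(1+\|\partial_3z\|^2)^{1/2},\qquad G=\|\nabla\nabla_hz\| .
\]
The embedding $H^1(\R)\subset L^\infty(\R)$ in $x_3$ and Ladyzhenskaya's inequality in $x_h$ give
\begin{equation}\label{an}
\int|f||g|^2dx\ls\|f\|^{1/2}\|\partial_3f\|^{1/2}\|g\|\|\nabla_hg\| .
\end{equation}
In particular, by \eqref{en},
\[
\int|z|^3\ls Y^{1/2}\|\nabla_hz\|,\qquad\int|z||\nabla z|^2\ls Y^{1/2}\|\nabla z\|G .
\]
The functional $\mathcal H$ is the Hamiltonian of the inviscid part of the equation. Hence
\[
\mathcal H'=-\int\Big(\Delta_hz+\frac\beta\alpha z^2\Big)\big(\Delta_*z-2\beta\partial_3(vz)\big)dx .
\]
We use $\int z^2\partial_3(vz)=\frac23\int z^3\partial_3v$ and $\|\partial_3(vz)\|\ls Y$ to obtain
\begin{equation}\label{H}
\mathcal H'+cG^2\ls Y(1+\|\nabla z\|^2).
\end{equation}

Next, test the equation with $-\partial_3^2z$ and apply \eqref{an} with $f=g=\partial_3z$:
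\[
YY'+\tfrac12\|\partial_3^2z\|^2\ls Y^{3/2}\|\partial_3^2z\|^{1/2}G+Y\|\partial_3^2z\| .
\]
Young's inequality gives $Y'\ls Y(1+G^{4/3})$. Hence, for any $\epsilon>0$,
\[
Y'\le\epsilon G^2+C_\epsilon Y^3,\qquad\text{and}\qquad Y^3\le Y(1+\|\nabla z\|^2).
\]
Choose $C_1$ so large that $\mathcal E=\mathcal H+C_1Y\ge\frac14\|\nabla_hz\|^2+Y$, and then choose $\epsilon$ small. Together with \eqref{H}, this gives
\[
\mathcal E'\ls(1+\|\nabla z\|^2)\,\mathcal E .
\]
By \eqref{en} and Gronwall's inequality, $z$ is bounded in $H^1$.

\emph{Conclusion.} For $t_0\in[T_*/2,T_*)$, the free solution with datum $w(t_0)$ has $X^0(L^2(0,\tau))$ norm at most
\[
C\|v(t_0)\|_{X^{-1}}+C\tau^{1/4}\|\nabla z(t_0)\| .
\]
This is less than $\epsilon_1$ for some $\tau$ independent of $t_0$, which contradicts $T_*<\infty$. So $T_*=\infty$. Finally, $\|z\|_{X^{-1}}\ls\|z\|^{1/2}\|\nabla z\|^{1/2}$. By \eqref{en}, $w(t_1)$ is therefore small in $X^{-1}$ at some time $t_1$. The small data theory, applied from $t_1$, gives $w\in\bF$.\qed

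\end{document}
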